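\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\En}{\mathcal{E}}
\newcommand{\ff}{\mathbf{f}}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\av}{av}
\allowdisplaybreaks

\title{The curvature of the biased random $k$-SAT threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In biased random $k$-SAT each literal is negated with probability $\frac12-b$. Larsson and Markstr\"om showed that a small bias $b$ multiplies the satisfiability threshold by a factor between $1+2kb^2$ and $1+2^{8k}b^2$.

We prove that for every $k\ge3$ this factor is $1+\kappa_kb^2+o(b^2)$ for a constant $\kappa_k\le 4k^2\log2$, and that $\kappa_k=2k^2\log 2$ up to an error exponentially small in $k$. We also show that the threshold increases strictly with the bias on the whole range $0\le b<\frac12$, and we find the asymptotics of the increase when $k\to\infty$ and $b\to0$ at arbitrary relative rates.
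\end{abstract}

\noindent\textbf{\textit{Keywords---}} {\small Random $k$-SAT, biased literals, phase transition, Poisson process, second moment method}

\section{Introduction}
A random $k$-SAT formula with $n$ variables and $\alpha n$ clauses is likely to be satisfiable when the density $\alpha$ is small, and unlikely to be so when it is large. Friedgut~\cite{Fr} proved that the transition is sharp. Achlioptas and Peres~\cite{AP} located it at $2^k\log2-O(k)$, and Ding, Sly and Sun~\cite{DSS} found its exact position for large $k$. The existence of a limiting threshold $\alpha_k$ for every $k\geq 3$ was recently proved by Carenini~\cite{Car}, with another proof by OpenAI~\cite{OAI1}. Building on~\cite{Car,OAI2}, Panchenko~\cite{Pan} identified $\alpha_k$ as the largest density at which all but $o(n)$ clauses can be satisfied.

These results concern uniformly random signs. The model in which literals are negated with probability $p$ was studied by methods of statistical physics in~\cite{RM}, and rigorously by Larsson and Markstr\"om~\cite{LM}. Write $\alpha_k(p)$ for its threshold. Their main theorem states that, for $k\ge3$ and small $b$,
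\begin{equation}\label{eq:LM}
1+2kb^2\le\frac{\alpha_k(\frac12-b)}{\alpha_k(\frac12)}\le1+K_kb^2,\qquad K_k<2^{8k}.
\end{equation}
They also proved that $\alpha_2(\frac12-b)=1/(1-4b^2)$, and offered $4(k-1)$ as a guess for the true coefficient of $b^2$. Their later paper~\cite{LM2} proves a monotonicity result for a different sign distribution. We know of no improvement of \eqref{eq:LM}.

The purpose of this paper is to close the gap in \eqref{eq:LM}. We show that a true coefficient $\kappa_k$ exists for every $k\ge3$, that it is at most $4k^2\log2$, and that
\[
\kappa_k=2k^2\log2+O(k^4e^{-k/100}).
\]
So neither side of \eqref{eq:LM} has the right order in $k$, and the guess $4(k-1)$ fails for all large $k$. We also extend the lower bound in \eqref{eq:LM} to every $b<\frac12$, and give asymptotics that are uniform in the relation between $b$ and $k$. The exact value of $\kappa_k$ for an individual $k$, such as $k=3$, remains open. The proofs use neither \eqref{eq:LM} nor the results of~\cite{DSS}.

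\subsection{Biased and weighted formulas}
Throughout, $k\ge3$ and $p=\frac12-b\in(0,\frac12]$. A \emph{$p$-biased clause} consists of $k$ distinct uniformly chosen variables, each negated independently with probability $p$. The formula $\Phi_n(\alpha,p)$ has $\Poi(\alpha n)$ independent such clauses. Fixing the number of clauses instead gives the same threshold. The limit $n\to\infty$ is always taken first.

We will change the bias of one variable at a time, and so need a more general model. Give each literal $\ell$ a positive weight $w_\ell$, and call $(w_x,w_{\neg x})$ the \emph{type} of the variable $x$. Weights will stay in a compact subset of $(0,\infty)$. Given a normalization $\Lambda>0$, put
\begin{equation}\label{eq:mu}
\mu(z):=\frac{(k-1)!}{(\Lambda n)^{k-1}}\prod_{\ell\in z}w_\ell
\end{equation}
for each clause $z$ on $k$ or $k-1$ distinct variables. The formula $\Phi_w$ contains $\Poi(\mu(z))$ copies of each $k$-clause $z$, independently. If all variables have type $(u,v)$, then $\Phi_w$ is $\Phi_n(\alpha+O(1/n),p)$ with
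\begin{equation}\label{eq:param}
\alpha=\frac{(u+v)^k}{k\Lambda^{k-1}},\qquad p=\frac v{u+v}.
\end{equation}

\subsection{Energy and locked variables}
The \emph{energy} $\En(\Phi)$ is the least number of clauses of $\Phi$ violated by an assignment, and the assignments attaining it are the \emph{ground states}. A variable is \emph{locked} in a non-empty set $\Omega$ of assignments if it is constant on $\Omega$, and $\phi(\Omega)$ is the fraction of variables that are locked. A clause \emph{kills} $\Omega$ if every member of $\Omega$ violates it, that is, if all its literals are locked to false.

A new clause raises the energy by $1$ if it kills the set of ground states. Otherwise the energy is unchanged, and the new ground states are the old ones that satisfy the clause. We use three standard consequences freely.
\begin{itemize}
\item The derivative of $\E\En$ with respect to the Poisson mean of a clause is the probability that this clause kills the set of ground states.
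\item Changing these means by a total of $m$ changes $\E\En$ by at most $m$.
\item For fixed $\eps>0$, the probability that $|\En-\E\En|>\eps n$ is exponentially small in $n$, by Azuma's inequality.
\end{itemize}

\subsection{Structure of paper}
Sections~\ref{sec:exist} and~\ref{sec:moments} adapt known methods to the biased model. The first shows that the threshold exists and is determined by the energy, and the second estimates it for large $k$. Section~\ref{sec:cost} contains the main new tool, three inequalities for the energy contributed by a single variable. The main theorem is stated and proved in Section~\ref{sec:main}.

\section{Existence of the satisfiability threshold}\label{sec:exist}
We start with the interpolation of Bayati, Gamarnik and Tetali~\cite{BGT}, in a form that allows two different types. Salez~\cite{Sal} used the method in a similar way to mix degree distributions.

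\begin{lemma}\label{lem:mix}
Split the variables into blocks of sizes $n_0$ and $n_1$. Give those in block $i$ the type $(k\alpha_i(1-p_i),k\alpha_ip_i)$, and let $\Lambda n$ be the total weight of all literals. Then
\[
\E\En(\Phi_w)\le\E\En(\Phi_{n_0}(\alpha_0,p_0))+\E\En(\Phi_{n_1}(\alpha_1,p_1))+O(1).
\]
\end{lemma}
\begin{proof}
Interpolate the Poisson means linearly, from the disjoint union of the two formulas on the right to $\Phi_w$. Let $W_i$ be the total weight in block $i$, and $Z_i$ the weight of its literals that are false in all ground states. The derivative of the expected energy is
\[
\frac1k\E\left[\frac{(Z_0+Z_1)^k}{(W_0+W_1)^{k-1}}-\frac{Z_0^k}{W_0^{k-1}}-\frac{Z_1^k}{W_1^{k-1}}\right]+O(1),
\]
and the bracket is at most $0$ by convexity of $t\mapsto t^k$ on $[0,\infty)$.
\end{proof}

Taking equal types and applying Fekete's lemma, we see that
\[
\En_\infty(\alpha,p):=\lim_{n\to\infty}\tfrac1n\E\En(\Phi_n(\alpha,p))
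\]
exists. It is continuous, and non-decreasing in $\alpha$. A union bound over assignments shows that it is positive when $\alpha p^k>\log 2$. Define
\[
\alpha_k(p):=\max\{\alpha:\En_\infty(\alpha,p)=0\}.
\]

\begin{prop}\label{prop:exist}
The formula $\Phi_n(\alpha,p)$ is w.h.p.\ satisfiable if $\alpha<\alpha_k(p)$, and w.h.p.\ unsatisfiable if $\alpha>\alpha_k(p)$.
\end{prop}
For $p=\frac12$ this is in~\cite{Pan}. The comparison of short and full clauses below, and its application to both values of a deleted variable, come from~\cite{Car,OAI1,OAI2,Pan}. The route through an exponential tail bound was suggested in~\cite{BGT,Gam}.

\begin{proof}
The second statement follows from concentration of the energy. For the first, let clauses arrive at rate $1$. Let $T$ be the time at which the formula becomes unsatisfiable, capped at $(\alpha_k(p)+1)n$. Define $T_x\ge T$ in the same way, ignoring the clauses that contain the variable $x$, and let $\mathcal F_t$ be the history of the remaining clauses. On $\{T_x>t\}$ put $R_t:=\E[T_x-t\mid\mathcal F_t]$. The constants $K,K_1,K_2$ depend only on $k$ and $p$, and $K$ may change from line to line.

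\begin{claim}
On $\{T_x>t\}$ we have $\Pr(T\le t\mid\mathcal F_t)\le KR_t^{-2+2/k}$.
\end{claim}
\begin{proof}
Put $\ell:=R_t^{1/k}$, which is less than $n-1$ for large $n$. A \emph{batch} is a fresh copy of the clauses avoiding $x$ that arrive during a time $\ell$. Consider any non-empty set of assignments to the other $n-1$ variables, in which a fraction $s$ is locked. A $p$-biased $(k-1)$-clause kills it with probability at most $(1-p)s^{k-1}$. If $s\ge K_1/\ell$ with $K_1$ large enough, then at least $k$ variables are locked, and a batch contains a killing clause with probability at least
\[
1-e^{-\ell s^k/K_2}\ge 1-e^{-K_1s^{k-1}/K_2}\ge(1-p)s^{k-1}.
\]
So, whatever $s$ is, replacing a $(k-1)$-clause by a batch lowers the probability of unsatisfiability by at most $(K_1/\ell)^{k-1}$.

Now fix the formula avoiding $x$ at time $t$. If $m$ batches make it unsatisfiable with probability $r$, then independent repetition gives $R_t\le m\ell/r$. Hence $m$ random $(k-1)$-clauses make it unsatisfiable with probability at most
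\[
m\ell/R_t+m(K_1/\ell)^{k-1}\le KmR_t^{-1+1/k}.
\]
The event $T\le t$ requires this to happen for both values of $x$. The two values leave independent Poisson families of $(k-1)$-clauses, of bounded mean size. The claim follows.
\end{proof}

The modified logarithmic Sobolev inequality~\cite[Theorem 6.6]{BLM} says that if $T$ is a function of independent inputs and $T_x$ does not depend on input $x$, then
\[
\lambda\E[Te^{\lambda T}]-\E e^{\lambda T}\log\E e^{\lambda T}\le\sum_x\E\big[e^{\lambda T_x}-e^{\lambda T}-\lambda(T_x-T)e^{\lambda T}\big].
\]
Let input $x$ be the arrivals of clauses whose first variable is $x$, and let $\lambda>0$. Given $\mathcal F_t$, the event $\{T\le t\}$ is independent of $T_x$. By the claim and Jensen's inequality, the term indexed by $x$ is
\begin{align*}
\lambda^2\E\int_T^{T_x}(T_x-t)e^{\lambda t}dt
&\le K\lambda^2\E\int_0^{T_x}R_t^{-1+2/k}e^{\lambda t}dt\\
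&\le K\lambda^2\E\int_0^{T_x}(T_x-t)^{-1+2/k}e^{\lambda t}dt
\le K\lambda^{2-2/k}\E e^{\lambda T_x}.
\end{align*}
Also $\E e^{\lambda T_x}\le K\E e^{\lambda T}$, because with probability at least $1/K$ no clause containing $x$ arrives before the cap. Therefore $(\lambda^{-1}\log\E e^{\lambda T})'\le Kn\lambda^{-2/k}$, and integration gives
\[
\log\E e^{\lambda(T-\E T)}\le Kn\lambda^{2-2/k}.
\]
As $2-2/k>1$, the probability that $T>\E T+\eps n$ is exponentially small for each $\eps>0$.

Let $m=\lfloor\alpha_k(p)n\rfloor$ and $j=\lfloor\eps n\rfloor$. W.h.p.\ some $m-j$ of the first $m$ clauses can be satisfied together. By symmetry, the first $m-j$ can be satisfied with probability at least $\frac12\binom mj^{-1}$. Since $\eps$ is arbitrary, $\Pr(T>\alpha n)\ge e^{-o(n)}$ for every $\alpha<\alpha_k(p)$. The tail bound then forces $\E T\ge(\alpha_k(p)-o(1))n$. But $T/n$ is bounded and w.h.p.\ at most $\alpha_k(p)+o(1)$, so it tends to $\alpha_k(p)$ in probability.
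\end{proof}

From now on we write $A(b):=\alpha_k(\frac12-b)$, so that $A(0)=\alpha_k>0$.

\section{Method of moments bounds for large $k$}\label{sec:moments}
Let $H(x):=-x\log x-(1-x)\log(1-x)$. If a fraction $x$ of the variables is false, a random literal is false with probability $\eta(x):=p+2bx$. Such an assignment satisfies $\Phi_n(\alpha,p)$ with probability $\exp(-\alpha n\eta(x)^k+O(1))$. This gives the first moment bound, as in~\cite{LM}:
\begin{equation}\label{eq:first}
A(b)\le\bar A(b):=\max_{0\le x\le1/2}H(x)\eta(x)^{-k}.
\end{equation}
For a matching lower bound we follow the idea of Achlioptas and Peres~\cite{AP} and weight the solutions so that first order correlations vanish. Our weights depend on the signs in a clause and are not required to be positive.

\begin{prop}\label{prop:second}
There is an absolute constant $y_0$ such that, if $x\le\frac12$ and $y:=kx\ge y_0$, then
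$A(b)\ge(1-e^{-y/12})H(x)\eta(x)^{-k}$ for all $b\in[0,\frac12)$.
\end{prop}
\begin{proof}
We may assume that $x$ is rational and $xn$ an integer. Use $\lceil\alpha n\rceil$ clauses whose variables are drawn with replacement; this does not affect $\En_\infty$. By concentration of the energy, it suffices to show that the formula is satisfiable with probability at least $n^{-O(1)}$ at the stated density $\alpha$.

Consider only assignments $\sigma$ with $xn$ false variables, and condition on the signs of a clause. Its $i$th literal is false with probability $\pi_i\in\{x,1-x\}$. Put
\[
r_i:=\frac{1-\pi_i}{\pi_i},\qquad
\xi_i(\sigma):=\frac{\mathbf 1\{\text{literal $i$ is false}\}}{\pi_i}-1,\qquad
Q(a_1,\dots,a_k):=\sum_{|I|\ge2}\prod_{i\in I}a_i.
\]
The weight $\omega(\sigma):=1-Q(\xi(\sigma))/Q(r)$ has mean $1$, and vanishes if $\sigma$ violates the clause. Let $Z$ be the sum over $\sigma$ of the product of the weights of all clauses. Then $Z\ne0$ implies satisfiability, and $\Pr(Z\neq0)\ge(\E Z)^2/\E Z^2$.

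Let $\nu:=x(1-x)$, and suppose that $\sigma$ and $\tau$ have $(x^2+\rho\nu)n$ false variables in common. Then $\E\xi_i(\sigma)\xi_i(\tau)=\rho r_i$, so, given the signs,
\[
\E\,\omega(\sigma)\omega(\tau)=1+Q(\rho r)/Q(r)^2.
\]
The number $Q(r)\prod_i\pi_i$ is the probability that at least two literals are true. It is at least $\Pr(\Bin(k,x)\ge2)\ge\gamma:=1-(1+2y)e^{-y}$. Moreover $\pi_i^2r_i=\nu$, and the mean of $\pi_i^2$ over the sign is $\eta-\nu$, where $\eta=\eta(x)$. Averaging over the signs gives
\[
\E\,\omega(\sigma)\omega(\tau)\le1+\gamma^{-2}\eta^kG(|\rho|),\qquad G(\rho):=\sum_{j\ge2}\Pr(\Bin(k,\nu/\eta)=j)\rho^j.
\]
The proportion of pairs with a given $\rho$ is at most $n^{O(1)}e^{-nI(\rho)}$, where $I(\rho)$ is the mutual information of two Bernoulli$(x)$ variables with correlation $\rho$. Thus $\E Z^2/(\E Z)^2\le n^{O(1)}$ provided that $\alpha\gamma^{-2}\eta^kG(|\rho|)\le I(\rho)$ for all feasible $\rho$. For large $y$ this follows from the next claim.

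\begin{claim}
$I(\rho)\ge(1-e^{-y/11})H(x)G(|\rho|)$.
\end{claim}
\noindent For $|\rho|\le x/(1-x)$, a range that includes all feasible negative $\rho$, we have
\[
I(\rho)=\sum_{j\ge2}\frac{(-\rho)^j(\E\chi^j)^2}{j(j-1)},
\]
where $\chi$ is a standardized Bernoulli$(x)$ variable. So $I(\rho)\ge I(|\rho|)$, and we may assume $\rho=1-t\ge0$. We need two lower bounds on $I$. First, $I(0)=I'(0)=0$ and $I''(\rho)\ge\sum_{a=x,1-x}\nu^2/(a^2+\rho\nu)$, a decreasing function of $\rho$. Taylor's formula and the inequality $H(x)\ge4\nu\log2$ give
\begin{equation}\label{eq:I1}
I(\rho)\ge\rho^2\sum_{a=x,1-x}\int_0^1\frac{(1-s)\nu^2}{a^2+s\nu}ds=\rho^2(H(x)-2\nu)\ge\tfrac14\rho^2H(x).
\end{equation}
Second, the two Bernoulli variables differ with probability $2\nu t$. Using $H(s)\le s\log(e/s)$ and $H(x)\ge x\log(1/x)\geq x\log 2$, we get
\begin{equation}\label{eq:I2}
I(\rho)\ge H(x)-H(2\nu t)\ge\big(1-3t\log(e/t)\big)H(x).
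\end{equation}
On the other side, $G(\rho)\le e^{-ty}$ because $\nu/\eta\ge x$, and $G(\rho)/\rho^2$ is non-decreasing. There are three cases.
\begin{itemize}
\item If $t\ge0.01$, then $G(\rho)\le\rho^2e^{-y/100}/0.99^2\le\rho^2/4$, and \eqref{eq:I1} applies.
\item If $e^{-y/10}\le t\le0.01$, then $1-G(\rho)\ge\frac12\min(1,ty)\ge3t\log(e/t)$, and \eqref{eq:I2} applies.
\item If $t\le e^{-y/10}$, then $G\le1$ and $3t\log(e/t)\le e^{-y/11}$, and \eqref{eq:I2} applies again.
\end{itemize}
This proves the claim and the proposition.
\end{proof}

If the maximum in \eqref{eq:first} is attained at $x<\frac14$, then
\[
\frac1{3x}\le\frac{H'(x)}{H(x)}=\frac{2bk}{\eta(x)}\le\frac{2bk}p.
\]
For $b=0$ it is attained at $x=\frac12$. So whenever $y:=\min(\frac k4,\frac p{6b})\ge y_0$,
\begin{equation}\label{eq:moments}
A(b)\ge(1-e^{-y/12})\bar A(b),\qquad A(0)\ge(1-e^{-k/24})2^k\log2.
\end{equation}
We will also need the following expansion, for large $k$ and $kb\le\frac12$:
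\begin{equation}\label{eq:expand}
\frac{\bar A(b)}{\bar A(0)}=\max_{0\le m\le1}\frac{H(\frac{1-m}2)}{\log2}(1-2bm)^{-k}=1+2k^2b^2\log2+O(k^4b^4).
\end{equation}
For the lower bound take $m=2kb\log2$. For the upper bound, the logarithm of the maximand is at most $-m^2/(2\log2)+2kbm+4kb^2m^2$.

These estimates do not by themselves bound the curvature, since the error in \eqref{eq:moments} does not vanish as $b\to0$ with $k$ fixed.

\section{The cost of a single variable}\label{sec:cost}
In this section $\mu$ is any measure of total mass at most $M$ on a finite set. Let $F$ be a function from finite multisets of its points to the non-negative integers, which increases by $0$ or $1$ when a point is added. Let $(S_t)$, $(X_u)$ and $(Y_v)$ be independent growing Poisson processes with intensities $t\mu$, $u\mu$ and $v\mu$. Define
\begin{equation}\label{eq:C}
C(u,v):=\frac1L\int_0^L\E\big[\min\{F(S_t+X_u),F(S_t+Y_v)\}-F(S_t)\big]dt.
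\end{equation}
In the application, $F$ is the energy of a formula from which one variable has been removed, and $X_u$ and $Y_v$ are the $(k-1)$-clauses left by the two values of that variable. The auxiliary clauses $S_t$ provide approximate invariance under shifts of $t$. Subscripts on $C$ denote partial derivatives.

\begin{lemma}\label{lem:cost}
Fix $M$. The following hold as $L\to\infty$, uniformly in $\mu$ and $F$, and for arguments of $C$ in any compact subset of $(0,\infty)^2$.
\begin{enumerate}
\item[(a)] If $u\ge v$, then $uC_u\le vC_v+o(1)$ at $(u,v)$.
\item[(b)] Let $N\ge1$ be an integer, $c_0\le c_1$, $c=(1-N^{-2})c_0+N^{-2}c_1$ and $0\le\delta<\min(c,c_1/N)$. Then
\[
C(c+\delta,c-\delta)\le(1-N^{-2})C(c_0,c_0)+N^{-2}C(c_1+N\delta,c_1-N\delta)+o(1).
\]
\item[(c)] If $u\ge v$, then $C_v-C_u\le2(u-v)e^{M(u-v)}C_{uv}+o(1)$ at $(u,v)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of (a)]
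For an integer $i\ge0$, let $\tau_X^i$ be the first $t$ with $F(S_t+X_u)>i$, capped at $L$. Define $\tau_Y^i$ likewise. An extra point in $Y_v$ raises the minimum in \eqref{eq:C} exactly when the second entry is strictly the smaller one and the point raises it. The points of $S$ arrive with intensity $\mu\,dt$, so $LC_v$ is the expected number of arrivals that raise the second entry while it is strictly the smaller one. That is,
\[
LC_v=\sum_i\Pr(\tau^i_X<\tau^i_Y<L),\qquad LC_u=\sum_i\Pr(\tau^i_Y<\tau^i_X<L).
\]
Also $\sum_i\Pr(\tau_X^i<\tau_Y^i=L)\le\E|X_u|\le Mu$. With $r:=u/v\geq 1$, it therefore suffices to prove
\begin{equation}\label{eq:race}
\Pr(\tau_X<\tau_Y)\ge r\,\Pr(\tau_Y<\tau_X)
\end{equation}
for each $i$, conditionally on the process $S$.

An increasing event in finitely many independent Bernoulli$(q)$ variables satisfies $\Pr_{q^r}\le(\Pr_q)^r$; see~\cite[Section 2.5]{Gri}. Approximate the Poisson processes by many Bernoulli sites, and apply this to the indicators that the sites are empty. It gives $\Pr(\tau_X>t)\le\Pr(\tau_Y>t)^r$ for all $t$. So we may take $\tau_Y=\psi(E_1)$ and $\tau_X\le\psi(E_r)$, where $\psi$ is non-decreasing and $E_1,E_r$ are independent exponential variables of rates $1$ and $r$. Put $s^*:=\inf\{s':\psi(s')>\psi(s)\}\in[s,\infty]$. The left side of \eqref{eq:race} is at least $r\int_0^\infty e^{-rs-s^*}ds$, and the right side is at most $r\int_0^\infty e^{-s-rs^*}ds$. The first integrand is at least the second.
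\end{proof}

\begin{proof}[Proof of (b) and (c)]
We have $C(0,0)=0$, and all derivatives of $C$ of order $j\ge1$ are bounded by $(2M)^j$. So any sequence of such functions with $L\to\infty$ has a subsequence that converges locally uniformly, together with all derivatives. It suffices to prove (b) and (c), without error terms, for such a limit $C$. For $|\delta|\le c$ let
\[
D_c(\delta):=C(c,c)-C(c+\delta,c-\delta).
\]

\begin{claim}\label{cl:D}
The function $c\mapsto C(c,c)$ is convex. Moreover $D_c(\delta)$ is non-negative and non-increasing in $c$, and $\sqrt{D_c}$ is subadditive on $[0,c]$.
\end{claim}
\begin{proof}
We work along the subsequence. Write $\av$ for the average over $t\in[\sqrt L,L]$. A bounded shift of $t$ changes the average of a bounded function by $o(1)$. For $0\le s\le\min(y,y')$ put
\[
J(y,y';s):=\E\big|F(S_s+X_{y-s})-F(S_s+Y_{y'-s})\big|.
\]
This is at most $M(y+y'-2s)$, and is $2M$-Lipschitz in $s$. The function $m(t):=\E F(S_t)$ is $M$-Lipschitz. The identity $2\min(a,a')=a+a'-|a-a'|$ therefore gives
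\begin{equation}\label{eq:CJ}
C(c+\delta,c-\delta)=\frac{m(L)-m(0)}Lc-\frac12\av J(t+\delta,t-\delta;t-c)+o(1).
\end{equation}

The Fock space identity~\cite[Theorem 1.1]{LP} states that square integrable functions $g,g'$ of $S_s$ satisfy
\[
\E[gg']=\sum_{j\ge0}\frac{s^j}{j!}\int\E[\nabla_{z_1}\cdots\nabla_{z_j}g]\;\E[\nabla_{z_1}\cdots\nabla_{z_j}g']\,d\mu^j,
\]
where $\nabla_z$ is the increment caused by adding the point $z$. Let $f:=(\mathbf 1\{F>i\})_{i\ge0}\in\ell^2$, so that $|F(X)-F(Y)|=\|f(X)-f(Y)\|^2$. Put
\[
f_j(y):=\frac{\E\nabla^jf(S_y)}{\sqrt{j!}}\in L^2(\mu^j;\ell^2),\qquad \ff(y,s):=\big(s^{j/2}f_j(y)\big)_{j\ge0}\quad(s\le y).
\]
Applying the identity to conditional expectations given $S_s$, we get
\[
\E\big\langle f(S_s+X_{y-s}),f(S_s+Y_{y'-s})\big\rangle=\sum_js^j\langle f_j(y),f_j(y')\rangle.
\]
In particular $J(y,y;s)=2m(y)-2\sum_js^j\|f_j(y)\|^2$ is concave in $s$. By \eqref{eq:CJ}, $C(c,c)$ is convex. Expanding the squares also shows that, when $\sqrt{ss'}\le\min(y,y')$,
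\begin{equation}\label{eq:norm}
\|\ff(y,s)-\ff(y',s')\|^2=J(y,y';\sqrt{ss'})-\tfrac12J(y,y;s)-\tfrac12J(y',y';s').
\end{equation}
Take $y,y'=t\pm\delta$ and $s,s'=t\pm\delta-c$. Then $\sqrt{ss'}=t-c-O(1/t)$, and comparison with \eqref{eq:CJ} yields
\begin{equation}\label{eq:D}
D_c(\delta)=\lim\tfrac12\av\|\ff(t+\delta,t+\delta-c)-\ff(t-\delta,t-\delta-c)\|^2.
\end{equation}
So $2D_c(\delta)$ is the mean square increment, over steps of length $2\delta$, of the curve $t\mapsto\ff(t,t-c)$ in a Hilbert space. It is non-negative, and Minkowski's inequality shows that $\sqrt{D_c}$ is subadditive.

Finally let $c'>c$, and multiply both second arguments in \eqref{eq:D} by $\rho:=(t-c')/(t-c)<1$. This multiplies component $j$ of the difference by $\rho^{j/2}$, so the norm does not increase. The new second arguments are $t\pm\delta-c'+O(1/t)$. By \eqref{eq:norm} and the Lipschitz property of $J$, the new limit is $D_{c'}(\delta)$.
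\end{proof}

The claim gives $D_c(\delta)\ge D_{c_1}(\delta)\ge N^{-2}D_{c_1}(N\delta)$. Together with the convexity of $C(c,c)$, this is (b).

For (c), write $(u,v)=(c+\delta,c-\delta)$. The function $D_c$ is smooth and even, and $D_c(0)=0$. Put $a:=\sqrt{D_c''(0)/2}$. Subadditivity gives $\sqrt{D_c(\delta)}\le\lim_NN\sqrt{D_c(\delta/N)}=a\delta$, and then $\sqrt{D_c(\delta+\eps)}\le\sqrt{D_c(\delta)}+a\eps$. Hence
\[
(C_v-C_u)(u,v)=D_c'(\delta)\le2a^2\delta=\delta D_c''(0)\le\delta D_v''(0),
\]
where the last step uses monotonicity in $c$. At the point $(v,v)$, convexity says that $C_{uu}+2C_{uv}+C_{vv}\ge0$, so
\[
D_v''(0)=(2C_{uv}-C_{uu}-C_{vv})(v,v)\le4C_{uv}(v,v).
\]
Before passing to the limit, $C_{uv}$ is the expectation of a mixed difference of the minimum in \eqref{eq:C}, integrated over one extra point on each side. This difference is $1$ if the two entries are equal and both extra points raise them, and is $0$ otherwise. In particular it is non-negative. Since $X_u=X_v$ with probability at least $e^{-M(u-v)}$, independently of $X_v$, we get $C_{uv}(v,v)\le e^{M(u-v)}C_{uv}(u,v)$. This proves (c).
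\end{proof}

\section{Satisfiability threshold as a function of the bias}\label{sec:main}
We can now state the main theorem. Recall that $A(b)=\alpha_k(\frac12-b)$.

\begin{thm}\label{thm:main}
For every $k\ge3$,
\[
\frac{A(b)}{A(0)}=1+\kappa_kb^2+o(b^2)\quad\text{as }b\to0,\qquad\text{where}\quad
\kappa_k:=\sup_{0<b<1/2}\frac{A(0)\,(A(b)-A(0))}{b^2A(b)^2}.
\]
The coefficient satisfies $2k\le\kappa_k\le4k^22^{-k}\alpha_k\le4k^2\log2$, and
\[
\kappa_k=2k^2\log2+O(k^4e^{-k/100}).
\]
\end{thm}

The next two theorems cover larger biases.

\begin{thm}\label{thm:mono}
For every $k\ge3$, the function $(1-4b^2)^{k/2}A(b)$ is non-decreasing on $[0,\frac12)$. In particular $A$ is strictly increasing, and $A(b)\ge(1-4b^2)^{-k/2}A(0)$.
\end{thm}

\begin{thm}\label{thm:uniform}
If $k\to\infty$ and $0<b=b(k)\to0$, then
\[
A(b)-A(0)=(1+o(1))\big(\bar A(b)-\bar A(0)\big).
\]
If moreover $kb\to0$, then $A(b)/A(0)=1+(2\log2+o(1))k^2b^2$.
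\end{thm}

For comparison, when $k=2$ the function in Theorem~\ref{thm:mono} is constant, and the bounds $2k$ and $4k^22^{-k}\alpha_k$ both equal the true coefficient $4$.

\subsection*{Overview of proof idea}
Lemma~\ref{lem:cost}(b) says that giving every variable a small bias is at least as helpful as giving a fraction $N^{-2}$ of them a bias about $N$ times as large. By Lemma~\ref{lem:mix}, such a mixture has zero limiting energy if its two ingredients do. This shows that the curvature exists. It also carries the lower bound of Section~\ref{sec:moments} from biases where it is accurate down to arbitrarily small ones.

For the upper bound we follow the plan of~\cite{LM}, which is to compare the derivatives with respect to bias and density through locked variables. We apply it to the energy instead of the probability of satisfiability. Lemma~\ref{lem:cost}(c) reduces the comparison to a bound on $C_{uv}$, and this is governed by the rate at which variables become locked as clauses arrive. Between two increases of the energy each variable is locked at most once, which gives the bound for all $k$. For large $k$, half of the variables are already locked whenever this rate matters. That accounts for the remaining factor $2$.

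\subsection*{Proof of Theorems~\ref{thm:main}, \ref{thm:mono} and \ref{thm:uniform}}
Let $L:=\sqrt n$. Let $S_t$ be a growing Poisson process of $(k-1)$-clauses with intensity $t\mu$, where $\mu$ is given by \eqref{eq:mu}. The total mass of $\mu$ on these clauses is bounded by a constant $M$, so
\[
V(w):=\frac1L\int_0^L\E\En(\Phi_w\wedge S_t)\,dt=\E\En(\Phi_w)+O(L).
\]
Fix a variable $x$ of type $(u,v)$. Let $\Phi'$ consist of the clauses of $\Phi_w$ that avoid $x$, and put $F(X):=\En(\Phi'\wedge X)$ for multisets $X$ of $(k-1)$-clauses avoiding $x$. Define $C$ by \eqref{eq:C}, conditionally on $\Phi'$. We have $\mu(x\vee z)=u\mu(z)$ and $\mu(\neg x\vee z)=v\mu(z)$, so the two values of $x$ leave the clauses $X_u$ and $Y_v$. The expected number of clauses of $S_L$ containing $x$ is $O(L/n)$. Hence
\begin{equation}\label{eq:V1}
V(w)=\text{(a term not depending on the type of $x$)}+\E C(u,v)+o(1).
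\end{equation}
If all variables have type $(u,v)$, then in the same way
\begin{equation}\label{eq:V2}
\tfrac1n\partial_uV=\E C_u+o(1),\qquad\tfrac1n\partial_vV=\E C_v+o(1).
\end{equation}
Here the dependence of $S_t$ on $(u,v)$ contributes only $O(L)$ to the derivatives of $V$. All errors are uniform for weights in compact sets.

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
Take $\Lambda=1$ and give all variables the type $(u_0e^s,v_0e^{-s})$, where $u_0\ge v_0$ and $s\ge0$. By \eqref{eq:V2} and Lemma~\ref{lem:cost}(a), $dV/ds\le o(n)$. So if $\En_\infty=0$ at $s=0$, then $\En_\infty=0$ for all $s$. By \eqref{eq:param}, the bias increases to $\frac12$ along this curve, while $(1-4b^2)^{k/2}\alpha=(4u_0v_0)^{k/2}/k$ stays constant. Starting at the density $A(b)$ for any given $b$ proves the theorem.
\end{proof}

The other two theorems will follow from the next two propositions. Put $\zeta:=e^{-k/100}$.

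\begin{prop}\label{prop:scale}
Let $b,b_1\in(0,\frac12)$ and $N:=\big\lceil\frac{b_1A(b_1)}{bA(0)}\big\rceil$. Then
\[
A(b)-A(0)\ge N^{-2}\big(A(b_1)-A(0)\big).
\]
\end{prop}

\begin{prop}\label{prop:upper}
The bound
\[
\limsup_{b\to0}\frac{A(b)-A(0)}{b^2A(0)}\le8\beta k^22^{-k}\alpha_k
\]
holds with $\beta=\frac12$ for all $k\ge3$, and with $\beta=\frac14+4\zeta$ for all large $k$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:scale}]
Put $c_0:=kA(0)/2$ and $c_1:=kA(b_1)/2$, so that $c_0\le c_1$ by Theorem~\ref{thm:mono}. Let $c$ be as in Lemma~\ref{lem:cost}(b), and let $\delta:=2b_1c_1/N\le2bc_0$. Take $\Lambda=2c$. Independently give each variable the type $(c_1+N\delta,c_1-N\delta)$ with probability $N^{-2}$, and the type $(c_0,c_0)$ otherwise.

The total weight differs from $\Lambda n$ by $O(\sqrt n)$ in mean. In Lemma~\ref{lem:mix} the two types correspond to the parameters $(A(b_1),\frac12-b_1)$ and $(A(0),\frac12)$, where $\En_\infty$ vanishes. So $\E V=o(n)$.

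Now change the types to $(c+\delta,c-\delta)$, one variable at a time. By \eqref{eq:V1} and Lemma~\ref{lem:cost}(b), applied conditionally on the other types, each step increases $\E V$ by at most $o(1)$, uniformly over the steps. So the final model has $\En_\infty=0$. Its density is $2c/k=A(0)+N^{-2}(A(b_1)-A(0))$, and its bias is $\delta/(2c)\le b$. Since $A$ is increasing, the proposition follows.
\end{proof}

For Proposition~\ref{prop:upper} we need two lemmas. The first is a version for ground states of the familiar clustering and freezing of solutions; compare~\cite{DMMZ,AR}.

\begin{lemma}\label{lem:rigid}
Let $k$ be large. Uniformly for $(\alpha,p)$ in some neighbourhood of $(\alpha_k,\frac12)$, the following holds w.h.p. For every family $S$ of at most $n^{2/3}$ clauses of size $k-1$, the set $\Omega$ of ground states of $\Phi_n(\alpha,p)\wedge S$ has these properties:
\begin{enumerate}
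\item[(i)] any two members of $\Omega$ differ in at most $(\frac12+\zeta)n$ variables;
\item[(ii)] no non-empty $\Omega'\subseteq\Omega$ has $0.9\le\phi(\Omega')\le1-\zeta$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:lock}
Let $\Lambda=1$, and let all variables have type $(u,v)$ with $u\ge v$. Then
\[
\E C_{uv}\le\beta u^{k-1}\,\E[C_u+C_v]+o(1)
\]
with $\beta=\frac12$. For $k$ and $(\alpha,p)$ as in Lemma~\ref{lem:rigid}, this holds with $\beta=\frac14+4\zeta$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Take $\Lambda=1$ and $(u,v)=(c+\delta,c-\delta)$. The density is then $(2c)^k/k$ and the bias is $\delta/(2c)$. Define $c_0$ by $c_0^k=k2^{-k}\alpha_k$, and fix $B'>B>2\beta c_0^{k-1}$. Consider a curve $c=c_1+B\delta^2$, $\delta\geq 0$, where $c_1$ is slightly larger than $c_0$. By \eqref{eq:V2}, Lemma~\ref{lem:cost}(c) and Lemma~\ref{lem:lock}, for small $\delta$,
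\begin{align*}
\frac1n\frac{dV}{d\delta}&=2B\delta\,\E[C_u+C_v]-\E[C_v-C_u]+o(1)\\
&\ge2\delta\big(B-2\beta e^{2M\delta}u^{k-1}\big)\E[C_u+C_v]-o(1).
\end{align*}
There is a $\delta_0>0$ such that the factor in parentheses is positive when $\delta\le\delta_0$ and $c_1\le c_0+\delta_0$. Also $C_u,C_v\ge0$, and $\En_\infty>0$ at $\delta=0$. So $\En_\infty>0$ whenever $0\le\delta\le\delta_0$ and $c_0<c-B\delta^2\le c_0+\delta_0$.

For small $b$, this region contains the point $c=c_0+4B'c_0^2b^2$, $\delta=2bc$, which has bias $b$. Therefore
\[
A(b)/A(0)\le(c/c_0)^k=1+4kB'c_0b^2+O(b^4).
\]
Let $B'$ decrease to $2\beta c_0^{k-1}$. The coefficient tends to $8\beta kc_0^k=8\beta k^22^{-k}\alpha_k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rigid}]
Put $\lambda:=2^{-k}\alpha_k$, so that $\lambda\ge(1-e^{-k/24})\log2$ by \eqref{eq:moments}. Given $\eps>0$, continuity of $\En_\infty$ lets us choose the neighbourhood so that w.h.p.\ every member of $\Omega$ violates at most $\eps n$ clauses. We use two first moment bounds, and compute their exponential rates at $(\alpha_k,\frac12)$ with $\eps=0$. It suffices to bound these rates by negative constants depending only on $k$. Indeed, in a small neighbourhood the mean of every clause changes by a factor close to $1$, and the rate of $\Pr(\Poi(an)\le2\eps n)$ tends to $-a$ as $\eps\to0$.

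The expected number of pairs of solutions at distance $\theta n$ has rate
\[
\log2+H(\theta)-\lambda\big(2-(1-\theta)^k\big)\le H(\theta)-\big(1-(1-\theta)^k\big)\log2+2e^{-k/24}.
\]
For $\theta\ge\frac12+\zeta$ this is at most $-2\zeta^2+2^{-k}+2e^{-k/24}<0$, which proves (i). For $\zeta\le\theta\le0.1$ we have
\[
H(\theta)\le\tfrac13\min(1,k\theta),\qquad\big(1-(1-\theta)^k\big)\log2\ge0.43\min(1,k\theta),
\]
so the rate is again negative. Thus w.h.p.\ no two members of $\Omega$ are at a distance in $[\zeta n,0.1n]$.

Suppose that $\Omega'$ violates (ii), and fix $\sigma\in\Omega'$. Each member of $\Omega'$ differs from $\sigma$ on at most $0.1n$ variables, and hence on fewer than $\zeta n$. These difference sets together cover at least $\zeta n$ variables. So some union $U$ of them has size $\theta n$ with $\zeta\le\theta\le2\zeta$.

Consider the clauses of $\Phi_n(\alpha,p)$ that $\sigma$ satisfies, but only through variables of $U$. Call such a clause \emph{single} if it contains exactly one variable of $U$, and \emph{multiple} otherwise. Let $N_1$ be the number of single clauses, and $N_2$ the total number of occurrences of variables of $U$ in multiple clauses.

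For each $x\in U$ there is a ground state that differs from $\sigma$ at $x$ and agrees with $\sigma$ outside $U$. Flipping $x$ in this ground state repairs all single clauses containing $x$, so it must break at least as many clauses. A broken clause contains $x$, and is multiple, violated by $\sigma$, or in $S$. Summing over $x$ gives $N_1\le N_2+2k\eps n$.

For fixed $(\sigma,U)$, the single, multiple and violated clauses form independent Poisson processes. At $(\alpha_k,\frac12)$, for large $n$,
\[
\frac1n\log\E e^{N_2-N_1}\le-\lambda(1-e^{-1})k\theta(1-\theta)^{k-1}+\lambda\sum_{j\ge2}\binom kj(2e\theta)^j+o(1)\le-\frac{k\theta}3.
\]
By Markov's inequality, the expected number of pairs $(\sigma,U)$ as above has rate at most
\[
\log2-\lambda+H(\theta)-k\theta/3\le e^{-k/24}+\theta(1+k/100)-k\theta/3\le-\zeta.
\]
This proves (ii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lock}]
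Let $\Omega$ be the set of ground states of $\Phi_w\wedge S_t$, and let $\phi=\phi(\Omega)$. Write $\langle\cdot\rangle$ for the expectation averaged over $t\in[0,L]$. For a non-empty set $\Omega'$ of assignments, let $h(\Omega')$ be the $\mu$-mass of the $(k-1)$-clauses that kill it. By \eqref{eq:mu},
\begin{equation}\label{eq:h}
h(\Omega')\le u^{k-1}\phi(\Omega')^{k-1}.
\end{equation}
Put $h:=h(\Omega)$. An unlocked variable $x$ splits $\Omega$ into two non-empty parts $\Omega_x^\pm$ according to its value, and we put $h_x^\pm:=h(\Omega_x^\pm)\ge h$. The clauses containing a given variable have mass $O(1/n)$. So the descriptions of the derivatives of $C$ in Section~\ref{sec:cost}, and the symmetry between variables, give
\begin{equation}\label{eq:Ch}
\E[C_u+C_v]=\langle\phi h\rangle+o(1),\qquad\E C_{uv}=\langle\Sigma+(1-\phi)h^2\rangle+o(1),
\end{equation}
where
\[
\Sigma:=\frac1n\sum_{x\text{ unlocked}}(h_x^+h_x^--h^2).
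\]

Let $\sum'_z$ denote a sum over the $(k-1)$-clauses that do not kill $\Omega$, and let $\phi_z$ be the locked fraction after adding $z$. Such a clause locks $x$ exactly when it kills one of $\Omega_x^\pm$, and the clauses doing so have masses $h_x^\pm-h$. For any $\Psi:[0,1]\to[0,1]$, a clause that does kill $\Omega$ lowers $\Psi(\phi)$ by at most $\Psi(\phi)$. The mean of $\Psi(\phi)$ changes by at most $1$ between times $0$ and $L$, so
\begin{equation}\label{eq:drift}
\Big\langle{\sum_z}'\mu(z)\big(\Psi(\phi_z)-\Psi(\phi)\big)\Big\rangle\le\langle h\Psi(\phi)\rangle+\frac1L.
\end{equation}

\emph{All $k\ge3$.} We have
\[
2(h_x^+h_x^--h^2)=(h_x^+-h)(h_x^-+h)+(h_x^--h)(h_x^++h).
\]
If $z$ kills $\Omega_x^+$ but not $\Omega$, the new ground states lie in $\Omega_x^-$. Then $h_x^-\le u^{k-1}\phi_z^2$ by \eqref{eq:h}. The same holds with the signs exchanged, so
\[
\Sigma\le\frac{u^{k-1}}2{\sum_z}'\mu(z)(\phi_z-\phi)(\phi_z^2+\phi^2)\le\frac{u^{k-1}}2{\sum_z}'\mu(z)(\phi_z^3-\phi^3).
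\]
Apply \eqref{eq:drift} with $\Psi(\phi)=\phi^3$. Since $\phi-\frac12\phi^2\le\frac12$,
\[
\E C_{uv}\le u^{k-1}\big\langle h\big(\tfrac12\phi^3+(1-\phi)\phi^2\big)\big\rangle+o(1)\le\tfrac12u^{k-1}\langle\phi h\rangle+o(1).
\]

\emph{Large $k$.} All the quantities involved are bounded, so at the cost of $o(1)$ we may assume (i) and (ii) of Lemma~\ref{lem:rigid}. If both $\phi(\Omega_x^\pm)$ exceed $1-\zeta$, then at least $(1-2\zeta)n$ variables are locked in both parts. By (i), at most $(\frac12+\zeta)n$ of them are locked to different values, so $\phi\ge\frac12-3\zeta$. Otherwise (ii) and \eqref{eq:h} give $(h_x^+h_x^-)^{1/2}\le0.9^{(k-1)/2}u^{k-1}\le\zeta u^{k-1}$. Likewise $h\le\zeta u^{k-1}$ unless $\phi>1-\zeta$. In all cases
\[
(h_x^+h_x^-)^{1/2}+h\le u^{k-1}g(\phi),\qquad g(\phi):=2\zeta+\mathbf 1\{\phi\ge\tfrac12-3\zeta\}+\mathbf 1\{\phi\ge1-\zeta\}.
\]
Multiply this by $0\le(h_x^+h_x^-)^{1/2}-h\le\frac12(h_x^++h_x^--2h)$ and sum over $x$. With $\Psi(\phi):=\int_0^\phi g$, which is convex, we obtain
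\[
\Sigma\le\frac{u^{k-1}}2{\sum_z}'\mu(z)g(\phi)(\phi_z-\phi)\le\frac{u^{k-1}}2{\sum_z}'\mu(z)\big(\Psi(\phi_z)-\Psi(\phi)\big).
\]
Convexity also gives $\Psi(\phi)\le\phi\Psi(1)=(\frac12+6\zeta)\phi$. By \eqref{eq:drift},
\[
\langle\Sigma\rangle\le(\tfrac14+3\zeta)u^{k-1}\langle\phi h\rangle+o(1).
\]
Finally, (ii) gives $(1-\phi)\phi^{k-2}\le\zeta$, so $(1-\phi)h^2\le\zeta u^{k-1}\phi h$. The lemma follows from \eqref{eq:Ch}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $b\to0$ in Proposition~\ref{prop:scale}, and then take the supremum over $b_1$. This gives
\[
\liminf_{b\to0}\frac{A(b)-A(0)}{b^2A(0)}\ge\kappa_k.
\]
By Proposition~\ref{prop:upper}, $\kappa_k$ is finite and $A(b)\to A(0)$. The definition of $\kappa_k$ gives
\begin{equation}\label{eq:sup}
\frac{A(b)-A(0)}{b^2A(0)}\le\kappa_k\frac{A(b)^2}{A(0)^2},
\end{equation}
so the limit exists and equals $\kappa_k$.

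Theorem~\ref{thm:mono} shows that $\kappa_k\ge2k$. Proposition~\ref{prop:upper} and the bound $\alpha_k\le2^k\log2$ give the stated upper bounds for all $k$, and $\kappa_k\le2k^2\log2+O(k^2\zeta)$ for large $k$. For the matching lower bound take $b=e^{-k/200}$. By \eqref{eq:first}, \eqref{eq:moments} and \eqref{eq:expand},
\[
A(b)/A(0)=1+2k^2b^2\log2+O(k^4b^4+e^{-k/48}).
\]
Since $e^{-k/48}\le b^4$, inequality \eqref{eq:sup} yields $\kappa_k\ge2k^2\log2-O(k^4b^2)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
By \eqref{eq:first} and \eqref{eq:moments}, $A(b)\sim\bar A(b)$ and $A(0)\sim\bar A(0)$. Passing to subsequences, we may assume that $kb$ either is bounded away from $0$ or tends to $0$. In the first case $\bar A(b)/\bar A(0)$ is bounded away from $1$, by \eqref{eq:expand} and because $\bar A$ is non-decreasing. The result follows in this case.

Suppose that $kb\to0$. Then $A(b)\sim A(0)$, and \eqref{eq:sup} gives
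\[
A(b)/A(0)-1\le(2\log2+o(1))k^2b^2.
\]
For the reverse inequality put $b_1:=\max(\sqrt{b/k},k^{-2})$, so that $kb_1\to0$ and $b_1/b\to\infty$. By \eqref{eq:first}, \eqref{eq:moments} and \eqref{eq:expand}, $A(b_1)/A(0)-1\sim2k^2b_1^2\log2$. Proposition~\ref{prop:scale} applies with $N\sim b_1/b$, and gives $A(b)/A(0)-1\ge(2\log2-o(1))k^2b^2$. Comparison with \eqref{eq:expand} completes the proof.
\end{proof}

\end{document}
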